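\documentclass[pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eK}{\mathsf{K}}
\newcommand{\eE}{\mathsf{E}}
\begin{document}

\title{Yrast states of bosons on a ring are single solitary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yrast states and solitary waves of a Bose gas on a ring are known to obey the same equation, but this equation has many other solutions. For contact interactions we prove that the states themselves agree. At any particle number and any repulsive coupling the yrast state is unique and is Lieb's type II state. In mean-field theory it is the unique travelling wave with one density minimum. For large particle number at fixed mean-field coupling, the exact yrast state converges to this wave averaged over its position, and the detection of atoms selects one position. A lower bound on the gap above the yrast line then gives the density and motion of yrast wave packets, which proves a conjecture of Kaneko, Motegi, and Sato.
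\end{abstract}
\maketitle

{\it Introduction.}
Atomic condensates can now be held in ring-shaped traps and set into rotation \cite{rings}, and dark solitons can be imprinted on them and followed in time \cite{dark}. The basic model of a narrow ring is the Bose gas with contact interactions, whose spectrum contains a second, ``type II'' branch besides that of Bogoliubov \cite{LL}. Its dispersion at weak coupling is that of a dark soliton \cite{Ish}. Kanamoto, Carr, and Ueda \cite{KCU} related this branch both to solitons on a ring and to the yrast states, the states of lowest energy at a given angular momentum.

Jackson, Smyrnakis, Magiropoulos, and Kavoulakis \cite{JSMK} showed that yrast states and travelling waves satisfy one and the same differential equation. This does not yet identify the states. The many-body equation holds for every joint eigenstate of energy and angular momentum, with any velocity. The mean-field equation is also solved by trains of two or more solitons. Finally, a rotationally symmetric many-body state still has to be connected to a localized wave.

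Later work has produced strong evidence for such a connection. Syrwid and Sacha \cite{SS} found numerically that a soliton appears when the atoms of a type II state are detected one by one. Kaminishi, Mori, and Miyashita \cite{KMM} treated the ideal gas analytically and left the proof at nonzero coupling as an open problem. Sato {\it et al.} \cite{Sato} studied superpositions of yrast states, and Kaneko, Motegi, and Sato \cite{KMS} recently conjectured the limiting density of these superpositions at all times. Even the mean-field problem has remained open. Gustafson, Le Coz, and Tsai \cite{GLT} conjectured that the black soliton is the minimizer at its angular momentum, and the corresponding statement for general angular momentum rests on numerical work \cite{KLT}.

The present study proves all of these statements. We first determine the exact yrast states, then the mean-field ones and their dispersion. We next show that the former converge to the latter, and derive the consequences for detection, propagation, and wave packets.

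We set $\hbar$, the radius of the ring, and twice the atom mass equal to unity, so that
\begin{equation}
H=-\sum_{j=1}^N\partial_j^2+2c\sum_{l<j}\delta(x_j-x_l),\qquad c=\frac{\pi\gamma}{N}.
\end{equation}
Here $\gamma$ is the coupling of Ref.~\cite{JSMK}. We write $\av f=\int_0^{2\pi}f\,dx/2\pi$, and use the same measure in scalar products $(f,g)$. The yrast energy at angular momentum $L$ is $E_N(L)$, and $\Psi_L$ is a normalized yrast state. By Bloch's theorem \cite{Bloch} it suffices to take $0\le L<N$.

{\it The exact yrast states.}
We use the following facts about the Bethe ansatz for $c>0$. Let $\Theta(z)=\pi^{-1}\arctan(z/c)$ and $Z(z)=z+\sum_l\Theta(z-k_l)$. For any real $n_1\le\dots\le n_N$ the equations
\begin{equation}
Z(k_j)=I_j\equiv j-\tfrac12(N+1)+n_j
\label{bethe}
\end{equation}
have exactly one real solution \cite{YY}. It satisfies $k_1<\dots<k_N$, because $Z$ is increasing. The integer sequences $n$ label a complete orthogonal set of eigenstates \cite{Dorlas}, with energy $\sum k_j^2$ and angular momentum $\sum n_j$. The type II state has $n^*_j=0$ for $j\le p\equiv N-L$ and $n^*_j=1$ for $j>p$. It is commonly taken to be the yrast state, but we know of no proof for general $N$ and $c$.

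{\bf (I)} {\it For every $N$, $L$, and $\gamma>0$ the yrast state is nondegenerate and is the type II state. If $N\to\infty$ at fixed $\gamma$ with $L/N\to\ell\in(0,1)$, the gap to the next level with the same $L$ stays bounded away from zero.}

The Jacobian of Eq.~(\ref{bethe}) is the symmetric, positive definite matrix
\[
(Gw)_j=w_j+\sum_l\kappa_{jl}(w_j-w_l),\quad \kappa_{jl}=\Theta'(k_j-k_l).
\]
Hence the roots depend smoothly on $n$, and the derivative of the energy with respect to $n_j$ is $2v_j$, where $v=G^{-1}k$. (These are the effective velocities of generalized hydrodynamics \cite{BPP}.) The key fact is that
\begin{equation}
v_1<v_2<\dots<v_N .
\label{order}
\end{equation}
To see this, keep the $k_j$ fixed, replace $\kappa$ by $\eta\kappa$ in $G$, with $0\le\eta\le1$, and interpolate the resulting $v_j$ by
\[
v(z)=\frac{z+\eta\sum_l\Theta'(z-k_l)v_l}{h(z)},
\]
where $h(z)=1+\eta\sum_l\Theta'(z-k_l)$. Then $v(k_j)=v_j$, and
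\[
h(z)v'(z)=1+\eta\sum_l\Theta''(z-k_l)\,[v(k_l)-v(z)].
\]
Now $\Theta''(z-k_l)$ has the sign of $k_l-z$. If $v'\ge0$ on $[k_1,k_N]$, every term of the sum is nonnegative there, and so $v'\ge1/h>0$. The minimum of $v'$ on this interval therefore cannot vanish. It is continuous in $\eta$ and equals 1 at $\eta=0$, which proves Eq.~(\ref{order}).

Let $n\ne n^*$ label another state with the same $L$, and put $T_i=\sum_{j>i}(n_j-n_j^*)$. These integers are concave in $i$ on $[0,p]$ and on $[p,N]$, and $T_0=T_N=0$. Also $T_p\ge0$, because either $n_j\ge1$ for all $j>p$ or $n_j\le0$ for all $j\le p$. Thus all $T_i\ge0$, and they do not all vanish. Along the path $n^*+t(n-n^*)$, summation by parts gives
\begin{equation}
\frac{d}{dt}\sum_jk_j^2=2\sum_{i=1}^{N-1}(v_{i+1}-v_i)\,T_i>0 .
\label{path}
\end{equation}
This proves the first claim.

For the gap, note that $n_N\ge2$ or $n_1\le-1$. By concavity, $T_i\ge1$ for all $p<i<N$ in the first case and for all $0<i<p$ in the second. The derivative (\ref{path}) is then at least $2(v_N-v_{p+1})$ or $2(v_p-v_1)$, respectively. We bound the first difference from below for arbitrary real ordered $n$. The second follows by the reflection $k_j\to-k_{N+1-j}$, with $1-\ell$ in place of $\ell$.

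Let $\alpha(z)=\pi^{-1}\arctan(c/z)$, so that $z\Theta'(z)\le\alpha(z)\le c/\pi z$ for $z>0$. Equation (\ref{bethe}) reads $k_j-n_j=\sum_{l\ne j}\alpha(k_j-k_l)$. For any numbers $w_j$ this gives
\begin{equation}
\sum_jw_j(k_j-n_j)=\sum_{l<j}(w_j-w_l)\,\alpha(k_j-k_l).
\label{test}
\end{equation}
The right side is at most $\gamma N/2$ for $w=k$ and is nonnegative for $w=n$. Therefore
\begin{equation}
\sum_j(k_j-n_j)^2\le\frac{\gamma N}{2},\quad \sum_j|k_j-n_j|\le N\sqrt{\frac{\gamma}{2}}.
\label{apriori}
\end{equation}

Now take $w_j=v_j-v_{p+1}$ for $j>p$ and $w_j=0$ otherwise. For $j>p$ the equation $k=Gv$ becomes
\[
k_j=v_{p+1}+(Gw)_j+\sum_{l\le p}\kappa_{jl}(v_{p+1}-v_l).
\]
Multiply by $\phi_j=k_j-\bar k$, where $\bar k$ is the mean of the top $L$ roots, and sum over $j>p$. The last term decreases with $j$, so its contribution is not positive. Since $\phi_j\le k_j-k_l$ for $l\le p$, the sum $S=\sum_{j>p}\phi_j^2$ obeys
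\begin{align*}
S&\le\sum_{j>p}\phi_jw_j+\sum_{l<j}\kappa_{jl}(k_j-k_l)(w_j-w_l)\\
&\le\sum_{j>p}w_j(\phi_j+k_j-n_j)\\
&\le (v_N-v_{p+1})\big(\sqrt{NS}+N\sqrt{\gamma/2}\big),
\end{align*}
by Eqs.~(\ref{test}) and (\ref{apriori}). It remains to bound $S/N$ from below.

Divide the top $L$ roots into four consecutive groups of at least $b=\lfloor L/4\rfloor$ roots each, and let $d$ be the width spanned by the middle two. In Eq.~(\ref{test}) take $w=1$ above the second group and $w=0$ elsewhere. This gives $b^2\alpha(d)\le N\sqrt{\gamma/2}$. Since $b\sim\ell N/4$ and $c=\pi\gamma/N$, the width $d$ stays above a positive constant for large $N$. One of the outer groups is at least $d/2$ away from $\bar k$, so $S\ge bd^2/4$. This completes the proof of (I).

{\it The equivalence in mean-field theory.}
Let $\varepsilon(\ell)$ be the minimum of
\[
\mathcal E[\psi]=\av{|\psi'|^2}+\tfrac{\gamma}{2}\av{\rho^2},\qquad\rho=|\psi|^2,
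\]
over periodic $\psi$ with $\av\rho=1$ and $(\psi,-i\psi')=\ell$. A travelling wave of angular velocity $\Omega$ is a normalized periodic solution of
\begin{equation}
-\psi''+i\Omega\psi'+\gamma\rho\psi=\mu\psi .
\label{gp}
\end{equation}

{\bf (II)} {\it Let $\gamma\ne0$ and $0<\ell<1$. Up to a rotation and a constant phase there is exactly one travelling wave of angular momentum $\ell$ whose density has a single minimum on the ring. It is the only minimizer of $\mathcal E$ at this $\ell$.}

The case $\gamma>0$, $\ell=1/2$ is the conjecture of Ref.~\cite{GLT}, where integer $\ell$ and the case $\gamma<0$, $\ell=1/2$ were settled. The twisted boundary conditions of Ref.~\cite{KLT} reduce to periodic ones on multiplying by a plane wave.

A minimizing sequence is bounded in $H^1$, and hence has a weakly and uniformly convergent subsequence. The constraints pass to the limit, so a minimizer exists. It is not a plane wave, so the constraints are independent and it solves Eq.~(\ref{gp}). This is the observation of Ref.~\cite{JSMK}.

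For any travelling wave, $u=e^{-i\Omega x/2}\psi$ solves $-u''+\gamma\rho u=\nu u$ with $\nu=\mu+\Omega^2/4$. Both $J={\rm Im}\,u^*u'$ and $|u'|^2+\nu\rho-\gamma\rho^2/2$ are constant. From $\rho|u'|^2=J^2+\rho'^2/4$ and $\av{|u'|^2}=\nu-\gamma\av{\rho^2}$ we obtain
\begin{gather}
\rho'^2=2\gamma(\rho-\rho_1)(\rho-\rho_2)(\rho-\rho_3),\label{cubic}\\
\nu=\tfrac\gamma2(\rho_1+\rho_2+\rho_3),\quad J^2=\tfrac\gamma2\rho_1\rho_2\rho_3,\nonumber\\
\ell=J+\Omega/2,\quad \mathcal E-\ell^2=F\equiv\nu-J^2-\tfrac\gamma2\av{\rho^2},\nonumber
\end{gather}
with constants $\rho_i$. If $J\ne0$, then $\rho>0$ and the phase $\theta$ of $\psi$ obeys $\theta'=\Omega/2+J/\rho$. If $J=0$, then $u$ is real up to a constant phase. Periodicity of $\psi$ then forces $\Omega=1$ and $\ell=1/2$, so that $u$ is antiperiodic and has a zero $x_0$.

The density is not constant, since $\ell$ is not an integer. By Eq.~(\ref{cubic}) it has one minimum in each fundamental period $2\pi/s$, where $s$ is a positive integer. We show that $s=1$ for a minimizer. If $J\ne0$, replace $\rho(x)$ by $\tilde\rho(x)=\rho(x/s)$ and $\theta'$ by $\Omega/2+J/\tilde\rho$. If $J=0$, replace $\psi$ by $e^{ix/2}|u(x_0+x/s)|$ on $[0,2\pi]$. The new function is periodic and has the same norm and angular momentum. Its energy differs only in the term $\av{(\sqrt\rho)'^2}$, which is divided by $s^2$. Hence $s=1$.

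It remains to show that $\ell$ determines a wave with $s=1$. Put $\beta=\pi^2\gamma/2$, $\rho=1+y/\beta$, and $\rho_i=1+y_i/\beta$. The solution of Eq.~(\ref{cubic}) with fundamental period $2\pi$ and $\av y=0$ is, up to a rotation \cite{Carr},
\begin{gather}
y(x)=\eK\eE-\eK^2\,{\rm dn}^2(\eK x/\pi\,|\,m),\label{dn}\\
y_1=y_3-\eK^2,\quad y_2=y_3-(1-m)\eK^2,\quad y_3=\eK\eE .\nonumber
\end{gather}
Here $\eK$ and $\eE$ are the complete elliptic integrals of parameter $m\in(0,1)$. The function $y$ oscillates between $y_1$ and $y_2$, and $y_1<0<y_2<y_3$.

With $D=2m(1-m)\eK^2\,d/dm$, the standard derivatives of $\eK$ and $\eE$ give Halphen's system \cite{Halphen},
\[
Dy_i=y_i(y_j+y_l)-y_jy_l,\qquad\{i,j,l\}=\{1,2,3\}.
\]
It follows that $Dy_1<0<Dy_2$. Moreover $Dy_3=\eK^2[\eE^2-(1-m)\eK^2]>0$, because $\eE/\eK$ is the mean of ${\rm dn}^2$ and ${\rm dn}(z)\,{\rm dn}(z+\eK)=\sqrt{1-m}$. The elementary symmetric functions $s_1,s_2,s_3$ of the $y_i$ obey
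\begin{equation}
Ds_1=s_2,\quad Ds_2=6s_3,\quad Ds_3=4s_1s_3-s_2^2 .
\label{chazy}
\end{equation}
Clearly $s_3<0$, and $\av{y''}=0$ gives $s_2=-3\av{y^2}<0$.

The conditions $\rho>0$ and $J^2>0$ read $-\beta<y_1$ for $\gamma>0$, and $y_2<-\beta<y_3$ for $\gamma<0$. By the monotonicity of the $y_i$, they define an open interval $\mathcal I$ of $m$. Its upper end $m_*<1$ is the only value at which the minimum density is zero. Thus $J=0$ leads to $m=m_*$ and to a unique wave. For $J\ne0$, the winding number $\av{\theta'}$ is
\begin{equation}
W=\ell+{\rm sgn}(J)\,\lambda(m),\quad \lambda=|J|\big(\av{1/\rho}-1\big)>0 .
\label{wind}
\end{equation}

We claim that $\lambda$ increases strictly to $1/2$. (For $\gamma>0$ this is also shown in Ref.~\cite{KMS}.) Each $m\in\mathcal I$ defines a travelling wave with $J<0$, $\Omega=2|J|\av{1/\rho}$, $W=0$, and $\ell=\lambda(m)$. Along this family Eq.~(\ref{gp}) gives $D\mathcal E=\Omega D\lambda$, that is, $DF=2|J|D\lambda$. Direct substitution yields
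\[
\pi^2F=\beta-\frac{2s_2}{3\beta}-\frac{s_3}{\beta^2},
\]
and so, by Eq.~(\ref{chazy}),
\begin{align*}
\pi^2\beta^2DF&=s_2^2-4s_3(s_1+\beta)\\
&=(Dy_3)^2-4s_3(\beta+y_3)>0 .
\end{align*}
As $m\to m_*$, we have $J\to0$. At the density minimum, $\rho''/2$ and $J^2/\rho$ tend to the same positive limit. The peak of $|J|/\rho$ thus becomes a narrow Lorentzian of area $\pi$, and $\lambda\to1/2$.

Since $0<\lambda<1/2$, Eq.~(\ref{wind}) has no solution for $\ell=1/2$. For $\ell\ne1/2$ it forces $W$ to be the integer nearest to $\ell$. It then fixes $m$ and the sign of $J$, and hence $\Omega$ and $\psi$. This proves (II).

From now on $\psi$ denotes this wave, placed so that its density $\rho_\ell$ is largest at $x=0$, and $\psi_a(x)=\psi(x-a)$. The coefficients $\hat\rho_q=\av{e^{iqx}\rho_\ell}$ are real. Since $\rho_\ell$ decreases on $[0,\pi]$, we have $\hat\rho_1>0$.

{\it Dispersion.}
The construction above shows that $m$, $J$, and $\Omega=2(\ell-J)$ are continuous in $\ell$, and that $\varepsilon'(\ell)=\Omega(\ell)$. It also gives the curvature. For $\ell<1/2$,
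\[
\pi^2|J|\,D\Omega=\pi^2D(F+J^2)=s_2+2s_3/\beta .
\]
This is negative for $\gamma>0$. For $\gamma<0$ it exceeds $s_2-2y_1y_2=Dy_3>0$, because $|\beta|<y_3$. Together with $\Omega(1-\ell)=2-\Omega(\ell)$, this proves that $\varepsilon$ is strictly concave on $(0,1)$ for every repulsive coupling and strictly convex for every attractive one, as stated in Ref.~\cite{JSMK}.

In particular, for $\gamma>0$ the solitary wave never minimizes $\mathcal E-\Omega\ell$. The constraint on $L$ in the many-body problem therefore cannot be replaced by a rotating frame.

{\it The equivalence in the many-body problem.}
In the rest of the paper $N\to\infty$ with $\gamma\ne0$ fixed and $L/N\to\ell\in(0,1)$. Let $\Gamma_N^{(r)}$ be the $r$-body density matrix of $\Psi_L$, with unit trace.

{\bf (III)} {\it The energy $E_N(L)/N$ tends to $\varepsilon(\ell)$, the kinetic energy per atom tends to $\av{|\psi'|^2}$, and for every $r$}
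\begin{equation}
\Gamma_N^{(r)}\to\int_0^{2\pi}\frac{da}{2\pi}\,\big(|\psi_a\rangle\langle\psi_a|\big)^{\otimes r}
\label{mix}
\end{equation}
{\it in trace norm.}

For an upper bound on the energy we project a condensate onto angular momentum $L$ \cite{PY}. The function $\psi$ is analytic. The mean angular momentum of the normalized function $\psi(x-i\eta)$ has derivative $2\sigma^2$ at $\eta=0$, where $\sigma^2>0$ is the variance of $\hat p=-i\partial_x$ in $\psi$. We can therefore choose $\eta\to0$ so that this function, $\varphi$, has mean exactly $L/N$.

Let $\chi(a)=(\varphi,\varphi(\cdot+a))$. The projection of $\varphi^{\otimes N}$ has energy per atom
\[
\frac{\int_{-\pi}^{\pi}e^{-iLa}\chi^{N-2}(a)R(a)\,da}{\int_{-\pi}^{\pi}e^{-iLa}\chi^N(a)\,da},
\]
where
\[
R=\chi\,(\varphi',\varphi'(\cdot+a))+\tfrac\gamma2\big(1-\tfrac1N\big)(\varphi^2,\varphi^2(\cdot+a)).
\]
Because $\rho_\ell$ has no period shorter than $2\pi$, $|\chi(a)|\le e^{-C_0a^2}$ on $[-\pi,\pi]$ for large $N$, with a constant $C_0>0$. For $a=z/\sqrt N$ we have $e^{-iLa}\chi^N\to e^{-\sigma^2z^2/2}$ and $R\to\mathcal E[\psi]$. Dominated convergence gives $\limsup E_N(L)/N\le\varepsilon(\ell)$.

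For the lower bound we follow the method of Ref.~\cite{LNR}, adding the constraint on $L$. (A different treatment of this constraint, in the lowest Landau level, is given in Ref.~\cite{LSY}.) In one dimension the contact interaction is bounded by any small multiple of the kinetic energy plus a constant. Hence ${\rm Tr}\,\hat p^2\Gamma_N^{(1)}\le C$, and along a subsequence all the $\Gamma_N^{(r)}$ converge in trace norm to limits $\Gamma^{(r)}$.

The quantum de Finetti theorem \cite{dF,LNR} states that bosonic density matrices of unit trace, each the partial trace of the next, have the form $\Gamma^{(r)}=\int(|f\rangle\langle f|)^{\otimes r}dQ(f)$. Here $Q$ is a probability measure on normalized orbitals $f$. Now
\[
\frac{E_N(L)}{N}={\rm Tr}\Big[\frac{\hat p_1^2+\hat p_2^2}{2}+\pi\gamma\,\delta(x_1-x_2)\Big]\Gamma_N^{(2)}+O(N^{-1}),
\]
and the operator in brackets is bounded below. Fatou's lemma gives $\int\mathcal E[f]\,dQ\le\liminf E_N(L)/N\le\varepsilon(\ell)$. In particular, $f\in H^1$ almost surely.

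Let $\hat p_\Lambda$ equal $\hat p$ on plane waves of momentum at most $\Lambda$ in modulus, and vanish on the others. Let $X$ be the average of $\hat p_\Lambda$ over the $N$ atoms. Since the total angular momentum is exactly $L$, the expectation of $|X-L/N|$ is at most ${\rm Tr}\,|\hat p-\hat p_\Lambda|\Gamma_N^{(1)}\le C/\Lambda$. The observable $X$ is bounded, and its moments converge to those of $(f,\hat p_\Lambda f)$ under $Q$. Thus
\[
\int|(f,\hat p_\Lambda f)-\ell|\,dQ\le C/\Lambda .
\]
Letting $\Lambda\to\infty$ shows that almost every $f$ has angular momentum $\ell$, and therefore $\mathcal E[f]\ge\varepsilon(\ell)$.

It follows that $E_N(L)/N\to\varepsilon(\ell)$ and that almost every $f$ is a minimizer. By (II), $f$ is some $\psi_a$ up to a phase. The $\Gamma^{(r)}$ are invariant under rotations, so we may average over $a$. This gives Eq.~(\ref{mix}) for every convergent subsequence, and hence for the whole sequence. Finally, half of the kinetic energy and the remainder of the energy are each lower semicontinuous. Their sum converges, so each of them does. This proves (III).

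{\it Detection and propagation of the wave.}
Suppose that $M$ atoms of the yrast state are found at $x_1,\dots,x_M$, and let $\hat a=\arg\sum_{j\le M}e^{ix_j}$. This angle is uniformly distributed on the ring.

{\bf (IV)} {\it Fix $r$ and let $M\to\infty$ at any rate, with $M\le N-r$. The trace distance between the $r$-body density matrix of the remaining atoms and $(|\psi_{\hat a}\rangle\langle\psi_{\hat a}|)^{\otimes r}$ tends to zero in the mean. For $M=N-1$, the wave function of the last atom approaches $\psi_{\hat a}$ up to a phase, uniformly in $x$, in probability.}

This is the effect observed in Ref.~\cite{SS}, and it answers the question of Ref.~\cite{KMM} in the present limit.

Fix $M_0$, and let $\hat a_0$ be the same estimate formed from the first $M_0$ atoms. The mean probability that $r$ undetected atoms all occupy $\psi_{\hat a_0}$ is the expectation of a bounded $(M_0+r)$-body operator, whatever the value of $M\ge M_0$. By Eq.~(\ref{mix}) it converges to its value for independent atoms in $\psi_a$. That value tends to 1 as $M_0\to\infty$, by the law of large numbers and $\hat\rho_1>0$.

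Next, by permutation symmetry, the averages of $e^{ix_j}$ over $M_0$ and over $M$ atoms differ by at most $2/M_0$ in mean square. The first average has modulus close to $\hat\rho_1$ with high probability. Hence $\hat a-\hat a_0\to0$ in probability as $N\to\infty$ and then $M_0\to\infty$. The probability of occupying $\psi_{\hat a}$ thus tends to 1, which implies the first claim.

For the normalized wave function $f$ of the last atom, with a suitable phase, we then have $\|f-\psi_{\hat a}\|\to0$ in mean square. Moreover,
\[
\|f'-\psi_{\hat a}'\|^2=\|f'\|^2-\|\psi'\|^2+2\,{\rm Re}\,(\psi_{\hat a}'',f-\psi_{\hat a}).
\]
The mean of $\|f'\|^2$ is the kinetic energy per atom, so the mean of the right side tends to zero by (III). Convergence in $H^1$ implies uniform convergence, and (IV) follows.

The motion of the wave is contained in the density modes $A_q=N^{-1}\sum_je^{iqx_j}$, which raise the angular momentum by $q$.

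{\bf (V)} {\it For every integer $q$,}
\begin{gather}
\big\|[H-E_N(L)-q\Omega]A_q\Psi_L\big\|\to0,\label{quasi}\\
E_N(L+q)-E_N(L)\to q\Omega .\label{spacing}
\end{gather}

Equation (\ref{quasi}) implies that the Heisenberg operators obey $\|[A_q(t)-e^{iq\Omega t}A_q]\Psi_L\|\to0$ at each $t$. Acting on the yrast state, the density operator therefore rotates rigidly with the velocity of the solitary wave. This is a many-body form of the travelling-wave property in which $\Omega$ is no longer arbitrary.

Commuting $H$ with $A_q$, we find that the vector in Eq.~(\ref{quasi}) is $N^{-1}\sum_jB_j\Psi_L$, with $B=e^{iqx}(2q\hat p+q^2-q\Omega)$. Its squared norm is ${\rm Tr}\,B_1^\dagger B_2\Gamma_N^{(2)}+O(1/N)$.

Let $Y=1+\hat p_1^2+\hat p_2^2$. By (III), the positive operators $Y^{1/2}\Gamma_N^{(2)}Y^{1/2}$ converge weakly, and their traces converge to the trace of the limit. They therefore converge in trace norm \cite{Simon}. Since $Y^{-1/2}B_1^\dagger B_2Y^{-1/2}$ is bounded, the squared norm tends to $|(\psi,B\psi)|^2$. The current of the wave is ${\rm Im}\,\psi^*\psi'=J+\Omega\rho/2$, and an integration by parts gives $(\psi,B\psi)=2qJ\av{e^{iqx}}=0$. This proves Eq.~(\ref{quasi}).

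By Eq.~(\ref{mix}), $\|A_{\pm1}\Psi_L\|\to\hat\rho_1>0$. The trial state $A_1\Psi_L$ then gives $E_N(L+1)\le E_N(L)+\Omega+o(1)$. The trial state $A_{-1}\Psi_{L+1}$ gives the reverse inequality, and Eq.~(\ref{spacing}) follows by iteration.

{\it Wave packets of yrast states.}
Let $\gamma>0$, and choose the phases of the $\Psi_L$ so that $(\Psi_{L+1},A_1\Psi_L)\ge0$. Consider normalized states $\sum_{L=0}^{N-1}C_L\Psi_L$ with $\sum_L|C_{L+1}-C_L|^2\to0$, where $C_L=0$ outside this range. Assume that the distribution of $L/N$ with weights $|C_L|^2$ converges to a probability measure $P$ on the open interval $(0,1)$.

{\bf (VI)} {\it For every $q\ge1$ and $L/N\to\ell\in(0,1)$,}
\begin{equation}
(\Psi_{L+q},A_q\Psi_L)\to\hat\rho_q .
\label{ff}
\end{equation}
{\it At each time $t$, the density of the wave packet, normalized to unit mean, converges uniformly in $x$ to}
\begin{equation}
\int_0^1\rho_\ell\big(x-\Omega(\ell)t\big)\,dP(\ell).
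\label{packet}
\end{equation}

For $C_L=N^{-1/2}$ we have $dP=d\ell$, and Eq.~(\ref{packet}) is the conjecture of Ref.~\cite{KMS}, in both its static and its time-dependent form. (The scaled circumference held fixed there equals $\pi\sqrt{2\gamma}$.) For Gaussian weights of width $\propto\sqrt N$, as proposed in Ref.~\cite{KMM}, $P$ is a point mass, and the packet is a single solitary wave that moves without distortion.

By (V), $\|[H-E_N(L+q)]A_q\Psi_L\|\to0$. The gap in (I) then shows that the part of $A_q\Psi_L$ orthogonal to $\Psi_{L+q}$ tends to zero. For $q=1$ our choice of phases gives $A_1\Psi_L=\hat\rho_1\Psi_{L+1}+o(1)$. Since $\|A_1\|\le1$, iteration gives $A_1^q\Psi_L=\hat\rho_1^{\,q}\Psi_{L+q}+o(1)$. On the other hand, Eq.~(\ref{mix}) gives $(A_1^q\Psi_L,A_q\Psi_L)\to\hat\rho_1^{\,q}\hat\rho_q$. This proves Eq.~(\ref{ff}).

The $q$th Fourier coefficient of the density of the packet is
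\[
\sum_LC_{L+q}^*C_L\,(\Psi_{L+q},A_q\Psi_L)\,e^{i[E_N(L+q)-E_N(L)]t}.
\]
The matrix elements are bounded by 1, so $C_{L+q}$ may be replaced by $C_L$ in the limit. Equations (\ref{spacing}) and (\ref{ff}) hold along every sequence and have limits continuous in $\ell$. They are therefore uniform on compact subsets of $(0,1)$, and the sum tends to $\int\hat\rho_qe^{iq\Omega t}dP$.

By Eq.~(\ref{apriori}), the kinetic energy per atom is at most $2+\gamma$ at all times. It bounds the mean square derivative of the square root of the density \cite{HO}. The densities are thus bounded and equicontinuous, and their convergence is uniform. This proves (VI).

We still have to check that our phases are those of Ref.~\cite{KMS}. Let $k$ and $k'$ be the roots of $\Psi_L$ and $\Psi_{L+1}$. The determinant formula \cite{Slavnov}, in the form used in Ref.~\cite{KMS}, gives $(\Psi_{L+1},A_1\Psi_L)$ as a positive multiple of
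\begin{equation}
-(-1)^{N(N+1)/2}\det U\Big/\prod_{j,l}(k_j'-k_l).
\label{slav}
\end{equation}
Here, for $j,l<N$,
\[
U_{jl}=\frac{\delta_{jl}}{\pi}\,{\rm Im}\prod_i\frac{k_i'-k_j+ic}{k_i-k_j+ic}+g_j(\kappa_{jl}-\kappa_{Nl}),
\]
with $g_j=\prod_i(k_i'-k_j)/\prod_{i\ne j}(k_i-k_j)$.

The roots interlace, $k_j<k_j'<k_{j+1}$. To see this, raise $n_p$ continuously from 0 to 1, with $t$ as the parameter. All roots increase, since $G$ is diagonally dominant with negative off-diagonal entries and so $G^{-1}$ has positive entries. As long as the intervals $(k_l,k_l(t))$ are disjoint, $Z_0-Z_t<\int\Theta'=1$. Then $Z_t(k_{j+1})>I_{j+1}-1\ge I_j(t)$, so $k_j(t)$ never reaches $k_{j+1}$.

Consequently all $g_j>0$, and the product in Eq.~(\ref{slav}) has sign $(-1)^{N(N-1)/2}$. By partial fractions, the first term of $U_{jl}$ is $-\delta_{jl}\sum_{i=1}^Ng_i\kappa_{ji}$. The matrix
\[
V_{jl}=\delta_{jl}\sum_{i=1}^Ng_i\kappa_{ji}-g_j\kappa_{jl},\qquad j,l<N,
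\]
has negative off-diagonal entries and positive column sums $g_N\kappa_{Nl}$, so $\det V>0$. Moreover $-U_{jl}=V_{jl}+(g_j/g_N)\sum_{i<N}V_{il}$, whence
\[
\det(-U)=\Big(1+\sum_{j<N}g_j/g_N\Big)\det V>0 .
\]
The expression (\ref{slav}) is therefore positive, as required.

{\it Summary.}
We have turned the equivalence of equations found in Ref.~\cite{JSMK} into an equivalence of states. For repulsive interactions the yrast state is the type II state at every particle number and coupling. For either sign of the interaction, the mean-field yrast state is the one travelling wave with a single density minimum. The many-body state converges to this wave in all of its density matrices, displays it when atoms are detected, and reproduces its velocity as a level spacing. For repulsive interactions, the gap above the yrast line further determines the density form factors and the evolution of wave packets.

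The many-body limits have been taken at fixed $\gamma$, which may be arbitrarily large, so that the ring contains a fixed number of coherence lengths. We have not estimated the rates of convergence, and we make no claim about soliton profiles in the thermodynamic limit or in the Tonks-Girardeau regime.

\end{document}
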